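# Coherence and decidability for Grothendieck's operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calmès and Hornbostel proved, one diagram at a time, that pull-backs, push-forwards and products preserve dualities and satisfy composition, base change and projection formulas. They asked for a coherence theorem that would give such diagrams systematically. We prove two. The first classifies all canonical maps between a large class of formulas in $\otimes,[-,-],f^*,f_*,f^!$, and contains their theorems as special cases. The second concerns arbitrary formulas. In four standard settings, one of which has all six operations, there are only finitely many canonical maps between two formulas, and commutativity of diagrams is decidable. Both theorems allow the inverses of the projection and base change maps.

## 1. Introduction

The main theorems of Calmès and Hornbostel [CH] assert that certain diagrams built from $\otimes,[-,-],f^*,f_*,f^!$ commute. Their introduction asks for a coherence theorem implying these results. It notes that even a formulation is unclear, because some arrows are defined using inverses of other canonical arrows. Fausk, Hu and May [FHM], following Lipman, raise the coherence problem already for a single adjunction $f^*\dashv f_*$ between closed categories.

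The best previous results known to me are the following.

* Kelly and Mac Lane [KM] treat one closed category. Lewis [Lew] gives a partial theorem for one closed functor.
* Reich [Rei] proves coherence for composites of $f^*$ and $f_*$, allowing inverses of base change maps. He records that the analogue with any other of the six functors is unknown.
* Malkiewich and Ponto [MP] prove coherence for isomorphisms built from tensor products, pull-backs and push-forwards. Hörmann [Hör] encodes the compatibilities of the six functors by multispans. These works do not determine the canonical maps between general formulas mixing $\otimes,f^*$ with $[-,-],f^!$.
* Licata, Shulman and Riley [LSR] prove cut elimination for general systems of multivariable adjunctions. This alone gives no finiteness here, since infinitely many operations, such as $(f_*f^*)^n$, can occur inside a cut-free derivation.
* Dawson, Paré and Pronk [DPP] and Clarke, Scherer and Zeilberger [CSZ] decide the word problem for freely added adjoints under hypotheses on the base, without tensor products or base change. In general that problem is undecidable [DPP].

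The new results are Theorems A and B, stated in §2. Theorem A answers the question of [CH], under the hypotheses of that paper. Theorem B decides all diagrams, with no restriction on their shape or on occurrences of the unit. In particular it solves the problem of [FHM] algorithmically, both for one adjunction and for their Grothendieck context. Section 9 adds shifts and signs.

The proofs use Day convolution [Day] and normalization by gluing [AHS, Fio]. Proposition 6.1 is a form of cut elimination in the spirit of [LSR], and Lemma 4.1 extends Reich's roofs. The main new step is the finiteness argument of §§7–8.

## 2. Definitions and results

### Theories

Fix a category $\mathcal B$, whose objects we call *sorts*, and a set $E$ of its morphisms. The *positive operations* are $1$ and $\otimes$ in each sort, $f^*$ for every $f$, and a push-forward for $f\in E$. A *term* is an expression in positive operations and sorted variables, with no variable repeated.

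A term $t$ of sort $Y$, with variables of sorts $X_i$, has a *multispan*. This is a presheaf $|t|$ on $\mathcal B$ with an output leg $q:|t|\to Y$ and input legs $p_i:|t|\to X_i$. For a variable or $1$ of sort $Y$, the presheaf is $Y$. For $f:X\to Y$ we put
$$|t\otimes t'|=|t|\times_Y|t'|,\qquad |f^*t|=X\times_Y|t|.$$
Push-forward along $f$ replaces $q$ by $fq$. Maps of multispans must commute with all legs.

**Grothendieck theories.** Choose $E_\pi\subset E$ and a set $Q$ of commutative squares $f\bar g=g\bar f$ with $g,\bar g\in E$. An *algebra* is a contravariant pseudofunctor $X\mapsto\mathcal C_X$ to symmetric monoidal categories and strong symmetric monoidal functors, with adjunctions $f^*\dashv f_*$ for $f\in E$. We require the usual maps
$$\pi:f_*A\otimes B\to f_*(A\otimes f^*B),\qquad \varepsilon:f^*g_*\to\bar g_*\bar f^*$$
to be invertible for $f\in E_\pi$ and for squares in $Q$, respectively. Their inverses count among the structure maps.

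**Six-functor theories.** Here $\mathcal B$ has pullbacks, and $E$ contains the isomorphisms and is stable under composition and base change. The push-forward is written $f_!$. An *algebra* consists of categories $\mathcal C_X$, the positive operations, and a natural map $t\to t'$ for every isomorphism of multispans $|t'|\to|t|$. These maps must respect identities, composition and substitution. This is the definition by correspondences, as in [Hör].

In either theory, a *model* is an algebra with chosen right adjoints $[A,-]$ of $-\otimes A$, $f_*$ of $f^*$, and $f^!$ of the push-forward along $f\in E$. One may omit $f_*$ for some $f\notin E$ without affecting any proof.

A *formula* is any expression in all these operations, with repeated variables allowed. A *canonical map* is built from structure maps, units and counits by composing and applying operations, and is taken modulo the axioms. Formulas and canonical maps form the free model $\mathcal F$. Thus two canonical maps are equal exactly when they agree in every model.

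Both theories are *linear*: their structure maps and axioms involve only terms. A morphism of a free algebra therefore consists of a label-preserving bijection between the leaves (occurrences of generators), together with a morphism between the resulting terms. We write $\operatorname{Pos}(t,t')$ for the set of morphisms between terms in the free algebra.

### The classification theorem

Work in a Grothendieck theory. A *clause* is a formula generated by
$$H::=a\mid[P,H]\mid f^!H\mid f_*H,$$
where $P$ is a term. The final variable $a$ is its *head*. Define expressions with a hole $\square$ by
$$t_a=\square,\quad t_{[P,H]}=t_H(\square\otimes P),\quad t_{f^!H}=t_H(f_*\square),\quad t_{f_*H}=t_H(f^*\square).$$
The counits give $\epsilon_H:t_H(H)\to a$. In every model it induces a bijection
$$\operatorname{Hom}(W,H)\cong\operatorname{Hom}(t_H(W),a).\tag{1}$$

Call a pair of formulas $(\Phi,\Psi)$ *simple* if transposing outer right adjoints of $\Psi$ brings it to the form $(t(H_1,\dots,H_n),P)$, where:

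* $t(x_1,\dots,x_n)$ and $P$ are terms;
* the $H_i$ are clauses with distinct heads $a_i$, and no other variables occur in the pair;
* each $a_i$ has exactly one further occurrence, either in $P$ or in some $H_k$ with $k>i$.

Recursively, let $a_i^\sharp$ be $t_{H_i}(x_i)$ with each $a_k$ replaced by $a_k^\sharp$. The same replacement turns $P$ into a term $P^\sharp(x_1,\dots,x_n)$.

A *roof* is a term $q_*(\bigotimes p_i^*x_i)$ with $q\in E$, or a term $\bigotimes p_i^*x_i$.

**Theorem A.** *Let $(\Phi,\Psi)$ be simple.*

1. *There is an explicit bijection $\mathcal F(\Phi,\Psi)\cong\operatorname{Pos}(t,P^\sharp)$.*
2. *Suppose the squares in $Q$ are cartesian and $P^\sharp$ is isomorphic to a roof. Then canonical maps $\Phi\to\Psi$ correspond bijectively to maps of multispans $|P^\sharp|\to|t|$.*
3. *If in addition $\mathcal B$ is a poset, any two canonical maps $\Phi\to\Psi$ are equal.*

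The hypotheses concern only the source and target of a diagram. Its other vertices are arbitrary.

### The decision theorem

Call $\mathcal B$ *effective* if its objects can be enumerated, its hom-sets are finite and computable, and its composition is computable. For a finite category $D$, the free finite-limit completion $D^{\rm lex}=(\mathrm{FinSet}^D)^{op}$ is effective. It describes a finite diagram together with all its iterated fibre products.

**Theorem B.** *Consider one of the following theories.*

* **(a)** *The Grothendieck theory with $E=E_\pi$ all morphisms and $Q=\emptyset$, over a finite rooted tree viewed as a poset with the root on top. Examples are one morphism and any finite chain of morphisms.*
* **(b)** *The Grothendieck theory with $E=E_\pi$ all morphisms and $Q$ all cartesian squares, over an effective category with computable pullbacks.*
* **(c)** *The Grothendieck theory with $E=\emptyset$ over an effective category. Its operations are $\otimes,[-,-],f^*,f_*$, with no projection or base change axiom.*
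* **(d)** *The six-functor theory over $D^{\rm lex}$, with $D$ finite and $E$ decidable.*

*Then $\mathcal F(\Phi,\Psi)$ is finite for all formulas $\Phi,\Psi$ of the same sort. There is an algorithm that lists it without repetition and decides whether two given canonical maps are equal.*

These theorems concern ordinary categories and commutativity in all models. They do not allow inverting maps that are invertible only under extra geometric hypotheses, such as $f^!1\otimes f^*A\to f^!A$. I do not claim Theorem B for arbitrary $(\mathcal B,E,E_\pi,Q)$.

## 3. Gluing

Let $\mathcal A$ be a small algebra and $j:\mathcal A\to\mathcal F$ a strict morphism of algebras. Put $JA=\mathcal F(j-,A)$. Let $\mathcal G_X$ be the category of triples $(M,A,\rho)$, where $M$ is a presheaf on $\mathcal A_X$, $A\in\mathcal F_X$, and $\rho:M\to JA$. Put
$$\Pi(M,A,\rho)=A,\qquad yZ=(\mathcal A(-,Z),\,jZ,\,j).$$
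The Yoneda lemma gives $\mathcal G(yZ,(M,A,\rho))=M(Z)$. In particular $y$ is fully faithful.

**Lemma 3.1.** *$\mathcal G$ is a model and $\Pi$ is a strict morphism of models. The functor $y$ preserves the algebra structure up to canonical isomorphism.*

*Proof.* Extend each positive operation $t$ to an operation $\hat t$ on presheaves, cocontinuous in each variable. Transformations between such functors are determined on representables. By linearity, the structure maps therefore extend and still satisfy the axioms.

Applying $t$ to morphisms gives maps
$$\hat t(JA_1,\dots,JA_n)\to Jt(A_1,\dots,A_n).$$
They respect substitution, and they commute with structure maps by naturality in $\mathcal F$. So $\mathcal G$ is an algebra componentwise, and $y$ preserves this structure.

Let $L$ be tensoring with a fixed object of $\mathcal G$, a pull-back, or a positive push-forward. It has components $\hat L,L_0$ and a comparison $\hat LJ\to JL_0$. The cocontinuous functor $\hat L$ has a right adjoint $\hat R$, and $L_0$ has its chosen right adjoint $R_0$. Using the mate $JR_0\to\hat RJ$, put
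$$R(M,B,\rho)=(\hat RM\times_{\hat RJB}JR_0B,\ R_0B,\ \mathrm{pr}_2).$$
A map into this object is a compatible pair of maps into $\hat RM$ and $R_0B$. Transposing both shows that $L\dashv R$. By construction $\Pi$ preserves this adjunction. ∎

We suppress the canonical isomorphisms for $y$. By freeness, any choice of objects $sa\in\mathcal G$ lying over the variables $a$ extends to a strict morphism $s:\mathcal F\to\mathcal G$ with $\Pi s=\mathrm{id}$.

## 4. Maps between terms

**Lemma 4.1.** *Consider a Grothendieck theory whose squares $Q$ are cartesian. Each $\theta\in\operatorname{Pos}(t,t')$ induces a map of multispans $|\theta|:|t'|\to|t|$, compatibly with composition and substitution. If $t'$ is isomorphic to a roof, then $\theta\mapsto|\theta|$ is bijective.*

*Proof.* The monoidal and pseudofunctor constraints induce the evident isomorphisms of fibre products. The unit of $f^*\dashv f_*$ induces $f:X\to Y$, and the counit induces the diagonal $X\to X\times_YX$. These assignments satisfy the axioms, as one sees on points of the fibre products. The maps $|\pi|$ and, for cartesian squares, $|\varepsilon|$ are invertible. This defines $|\theta|$.

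For $S\in\mathcal B$ and $c:S\to|t|$ we define
$$\mathrm{ev}_c:(qc)^*t\to\textstyle\bigotimes_i(p_ic)^*x_i$$
by recursion on $t$. For a variable it is the identity. For $1$ and $\otimes$, use the monoidal structure of $(qc)^*$. For $f^*t_0$, use composition of pull-backs. For $f_*t_0$, the point $c$ gives a factorization $qc=fr$, and we use
$$(fr)^*f_*t_0\cong r^*f^*f_*t_0\to r^*t_0.$$

We claim that for all $c:S\to|t'|$,
$$\mathrm{ev}_c\circ(qc)^*\theta=\mathrm{ev}_{|\theta|c}.\tag{2}$$
For each constraint, this is the corresponding axiom of a pseudofunctor to symmetric monoidal categories. For the counit it is the definition of $\mathrm{ev}$, and for the unit it is a triangle identity.

Equation (2) is stable under composition. It is stable under substitution, because evaluation of $t(t_1,\dots,t_n)$ is evaluation of $t$ followed by the tensor product of the evaluations of the $t_i$. So it holds for $\pi$ and $\varepsilon$. It passes to $\theta^{-1}$ when $\theta$ and $|\theta|$ are invertible. This proves (2).

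Now let $t'$ be a roof, so that $|t'|$ is an object $S$ of $\mathcal B$. Taking $c=\mathrm{id}_S$ in (2) shows that $\theta$ is the transpose of $\mathrm{ev}_{|\theta|}$. This gives injectivity. Conversely, induction on $t$ gives $|\mathrm{ev}_c|=(\mathrm{id},c):S\to S\times_Y|t|$. So for a map of multispans $c$, the transpose of $\mathrm{ev}_c$ induces $c$. ∎

**Corollary 4.2.** *Suppose $\mathcal B$ has pullbacks, $E=E_\pi$ contains the isomorphisms and is stable under composition and base change, and $Q$ consists of all cartesian squares along $E$. Then the category of terms in given variables is equivalent to the opposite of the category of multispans in $\mathcal B$ with output leg in $E$.*

*Proof.* Up to isomorphism, roofs are closed under push-forward. They are closed under pull-back by $\varepsilon$. They are closed under tensor product by
$$q_*A\otimes r_*B\cong q_*(A\otimes\bar r_*\bar q^*B)\cong(q\bar r)_*(\bar r^*A\otimes\bar q^*B).$$
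So every term is isomorphic to a roof, and Lemma 4.1 applies. ∎

In case (a) the base lacks the fibre products we need, so we adjoin them. Let $D$ be the rooted tree. Let $\mathcal T$ be the category of functors $D\to\mathrm{FinSet}$ sending the root to a point. Its objects are finite rooted trees with vertices labelled by $D$. Embed $D$ in $\mathcal T^{op}$ by sending $X$ to the chain $D(X,-)$.

**Lemma 4.3.** *In case (a), the category of terms in given variables is equivalent to the opposite of the category of all multispans in $\mathcal T^{op}$ with the given sorts, compatibly with substitution.*

*Proof.* Consider the theory of Corollary 4.2 over $\mathcal T^{op}$, with $E$ the monomorphisms of $\mathcal T$. Every map in $\mathcal T$ out of a chain is a monomorphism. It therefore suffices to show that passing from terms over $D$ to terms of this larger theory is an equivalence.

*Essential surjectivity.* A multispan is a tree with a base vertex and with the variables attached to vertices. Call the path from the base vertex to the root the spine. For a vertex $v$, let $t_v$ be the tensor product of the variables at $v$ and of the push-forwards of $t_{v'}$ for the children $v'$ of $v$ off the spine. For $v$ on the spine, pull $t_v$ back to the sort of the base vertex, and tensor the results. This term has the given multispan.

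*Fullness.* If a map of trees is not injective, an identified pair nearest the root is a pair of siblings. So every map is a composite of identifications of siblings, attachments of a new childless vertex, and isomorphisms. An identification is induced by $f_*A\otimes f_*B\to f_*(A\otimes B)$, or by $f^*f_*A\to A$ if one sibling is on the spine. An attachment is induced by $1\to f_*1$. An isomorphism is induced by symmetries.

*Faithfulness.* It suffices to extend every small algebra $\mathcal C$ over $D$, up to equivalence, to an algebra of the larger theory; we then apply this to the free algebra.

We use the (2,1)-category of small symmetric monoidal categories. It has colimits, and its pushouts are the relative tensor products of module categories [Lur, §§3.2, 4.5.2]. Call a morphism $\mathcal U\to\mathcal V$ *good* if it has a right adjoint satisfying the projection formula. This says exactly that it is a left adjoint in the 2-category of $\mathcal U$-module categories. Good morphisms are closed under composition.

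Given $\mathcal U\to\mathcal U'$, the 2-functor $-\otimes_{\mathcal U}\mathcal U'$ preserves adjunctions. So the pushout of a good morphism is good. The functors $\mathcal M\to\mathcal M\otimes_{\mathcal U}\mathcal U'$ are pseudonatural in the module $\mathcal M$, so they commute with these right adjoints. Thus the pushout square satisfies base change.

For $T\in\mathcal T$, let $\mathcal C_T$ be the colimit, over the vertices of $T$, of the categories given by their labels. On chains this recovers $\mathcal C$. Attaching a childless vertex to $T$ amounts to pushing out along some $f^*$. By induction and pasting, monomorphisms go to good morphisms, and pushouts along monomorphisms go to pushouts. This is the required extension. ∎

## 5. Proof of Theorem A, and consequences

Let $\mathcal A$ be the free algebra on $x_1,\dots,x_n$, and put $jx_i=H_i$. Composites of the $\epsilon_{H_k}$ give maps $\epsilon_i:ja_i^\sharp\to a_i$ and $\epsilon:jP^\sharp\to P$. We show that
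$$\operatorname{Pos}(t,P^\sharp)\to\mathcal F(t(H),P),\qquad\theta\mapsto\epsilon\circ j\theta$$
is bijective.

In the glued model choose
$$sa_i=(\mathcal A(-,a_i^\sharp),\ a_i,\ \epsilon_i\circ j(-)),$$
and choose $s$ arbitrarily over the other variables. Then $sP=(\mathcal A(-,P^\sharp),P,\epsilon\circ j(-))$.

Interpret each $a_k$ in $t_{H_i}$ as $sa_k$. The presheaf component of $t_{H_i}(yx_i)$ is then represented by $a_i^\sharp$. Hence $(\mathrm{id},\epsilon_{H_i})$ is a morphism $t_{H_i}(yx_i)\to sa_i$. By (1) it corresponds to a map $u_i:yx_i\to sH_i$ over the identity of $H_i$.

Given $\phi:t(H)\to P$, the morphism $s\phi\circ t(u):yt\to sP$ is an element $\theta_\phi\in\operatorname{Pos}(t,P^\sharp)$. Applying $\Pi$ gives $\epsilon\circ j\theta_\phi=\phi$.

Conversely, if $\phi=\epsilon\circ j\theta$, naturality of $\theta$ gives
$$s\phi\circ t(u)=s\epsilon\circ P^\sharp(u)\circ y\theta.$$
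By the definition of $u_i$ and induction on $i$, each $s\epsilon_i\circ a_i^\sharp(u)$ is the identity on presheaf components. The same then holds for $s\epsilon\circ P^\sharp(u)$. Hence $\theta_\phi=\theta$, which proves part 1.

Part 2 follows from Lemma 4.1. Over a poset, the presheaf $|t|$ has at most one element at each object, which gives part 3. ∎

**Corollary 5.1.** *Under the hypotheses made in [CH], there is exactly one canonical map with each source and target below. In particular, the diagrams asserted in the main theorems of [CH] commute.*

| Result in [CH] | Source and target | $P^\sharp$ |
|---|---|---|
| Pull-back, §4.1 | $f^*a\to[f^*[a,k],f^*k]$ | $f^*(h\otimes a)$ |
| Push-forward, §4.2 | $f_*a\to[f_*[a,f^!k],k]$ | $f_*(h\otimes a)$ |
| Product, §4.4 | $a\otimes b\to[[a,k]\otimes[b,m],k\otimes m]$ | $h\otimes a\otimes h'\otimes b$ |
| Composition, §5.1 | $f^*g^*[a,k]\to[f^*g^*a,(gf)^*k]$ | $(gf)^*(h\otimes a)$ |
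| Composition, §5.1 | $(gf)_*[a,f^!g^!k]\to[(gf)_*a,k]$ | $g_*f_*(h\otimes a)$ |
| Base change, §5.2 | $f^*g_*[a,g^!k]\to[f^*g_*a,f^*k]$ | $f^*g_*(h\otimes a)$ |
| Pull-back of products, §5.4 | $f^*[a,k]\otimes f^*[b,m]\to[f^*a\otimes f^*b,f^*(k\otimes m)]$ | $f^*(h\otimes a\otimes h'\otimes b)$ |
| Projection formula, §5.5 | $f_*[a,f^!k]\otimes[b,m]\to[f_*a\otimes b,k\otimes m]$ | $f_*(h\otimes a)\otimes h'\otimes b$ |

Here $h,h'$ are the variables standing for the clauses with heads $k,m$.

*Proof.* Each pair is simple. Take for $\mathcal B$ the poset indexing the morphisms involved: a point, a chain or a square. The square is cartesian in this poset, whether or not it is cartesian in the application. Each $P^\sharp$ is isomorphic to a roof. This uses $\varepsilon$ only in the base change row and $\pi$ only in the last row, and [CH] assumes these invertible there. Theorem A gives uniqueness, and either side of the diagram in [CH] gives existence. ∎

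**Example 5.2.** For one morphism $f$ in case (a), there are exactly $(n+1)^m$ canonical maps
$$(f_*f^*)^mf_*f^!k\to(f_*f^*)^nk.$$
Indeed, $t=(f_*f^*)^mf_*x$ and $P^\sharp=(f_*f^*)^nf_*x$. By Theorem A and Lemma 4.3, we are counting pointed maps from a set with $m+1$ elements to one with $n+1$ elements. So the roof hypothesis cannot be dropped from part 3.

## 6. Normal forms for arbitrary formulas

This section and the next apply to both kinds of theory.

A formula is *negative* if its outermost operation is not positive. It has the form $[A,B]$, $f^!B$ or $f_*B$. **We write the constructions for $N=[A,B]$.** For the other two forms, replace $-\otimes A^\pm$ by the relevant left adjoint and delete everything referring to $A$.

For each negative formula $N$ introduce two symbols $N^-$ and $N^+$ of the same sort. Let $\mathcal P$ be the free algebra on the variables and these symbols. For a formula $\Phi$, define $\Phi^\pm\in\mathcal P$ by replacing each maximal negative subformula $N$ by $N^\pm$.

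A *context* is an object of $\mathcal P$ with one or two additional sorted holes, each occurring once. Treating the holes as extra generators makes the contexts with given holes into a category.

Define *words* and *cells* by simultaneous induction. A word is a composable string of letters, possibly empty. A letter is one of:

* a morphism of $\mathcal P$;
* a symbol $K\langle g_1,\dots,g_m\rangle:K(V_1,\dots,V_m)\to K(T_1,\dots,T_m)$, where $m\in\{1,2\}$, $K$ is a context, and the $g_i:V_i\to T_i$ are cells.

A cell is one of:

* $e_N(p):V\to B^-$, where $p:V\to N^-\otimes A^+$ is in $\mathcal P$;
* $\lambda_N(w,w'):V\to N^+$, where $w':V\to Z$ and $w:Z\otimes A^-\to B^+$ are words.

For a cell $g$ and $p\in\mathcal P$, let $gp$ be the cell obtained by precomposing the last argument of $g$ with $p$. A one-hole context $C$ acts on words letter by letter, by $p\mapsto C(p)$ and $K\langle g\rangle\mapsto C(K)\langle g\rangle$.

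We impose two kinds of relation. They may be applied anywhere, including inside cells. The *slides* are:

* **S1.** Compose adjacent letters from $\mathcal P$, or delete an identity.
* **S2.** $\theta(T)\circ K\langle g\rangle\approx K'\langle g\rangle\circ\theta(V)$ for a morphism of contexts $\theta:K\to K'$.
* **S3.** $K\langle g_1p_1,\dots,g_mp_m\rangle\approx K\langle g_1,\dots,g_m\rangle\circ K(p_1,\dots,p_m)$.
* **S4.** $\lambda_N(w\circ(p\otimes A^-),w')\approx\lambda_N(w,p\circ w')$ for $p\in\mathcal P$.

The *moves* are:

* **M1.** $K\langle g_1,g_2\rangle\leadsto K(\square,T_2)\langle g_1\rangle\circ K(V_1,\square)\langle g_2\rangle$.
* **M2.** $K\langle g_1,g_2\rangle\leadsto K(T_1,\square)\langle g_2\rangle\circ K(\square,V_2)\langle g_1\rangle$.
* **M3.** $K\langle\lambda_N(w,w')\rangle\leadsto K\langle\lambda_N(w,\emptyset)\rangle\circ K(w')$, for $K$ with one hole.
* **M4.** $\lambda_N(w,w')\leadsto\lambda_N(w\circ(w'\otimes A^-),\emptyset)$.

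Let $\mathcal N$ have the objects of $\mathcal P$, and as morphisms the words modulo slides and moves.

The action of contexts preserves the relations, so each positive operation is functorial in each variable on $\mathcal N$. By M1, it suffices to check the interchange law for $\otimes$ on letters with at most one cell. There it follows from S1, S2, M1 and M2. The structure maps are natural by S1 and S2, and their axioms already hold in $\mathcal P$. So $\mathcal N$ is an algebra.

Put $e_N=\square\langle e_N(\mathrm{id})\rangle$ and $\lambda_Nw=\square\langle\lambda_N(w,\emptyset)\rangle$. By M3 and M4,
$$\lambda_N:\mathcal N(Z\otimes A^-,B^+)\to\mathcal N(Z,N^+)$$
is natural in $Z\in\mathcal N$. Every morphism of $\mathcal N$ is obtained from $\mathcal P$ and the $e_N$ by composition, positive operations and the $\lambda_N$.

Erase the signs, interpret $e_N$ as the counit, and interpret $\lambda_N$ as transposition. This respects all the relations, and so defines a strict morphism of algebras $j:\mathcal N\to\mathcal F$.

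**Proposition 6.1.** *The map $j:\mathcal N(\Phi^-,\Psi^+)\to\mathcal F(\Phi,\Psi)$ is bijective.*

*Proof.* Glue along $j$, and choose $sa=ya$ for every variable.

We first extend $\lambda_N$ to $\mathcal G$. Given $\phi:W\otimes yA^-\to yB^+$, define $\Lambda\phi:W\to yN^+$ as follows. Its $\mathcal F$-component is the transpose of $\Pi\phi$. Its presheaf component sends $x:yZ\to W$ to $\lambda_N(\phi\circ(x\otimes1))$, where we use that $y$ is fully faithful. This is natural in $Z$. The two components are compatible because $j\lambda_N$ is transposition. The operation $\Lambda$ is natural in $W$, and $\Lambda(yd)=y(\lambda_Nd)$.

Next we define, by induction on $\Phi$, maps over the identity of $\Phi$:
$$y\Phi^-\xrightarrow{\,u_\Phi\,}s\Phi\xrightarrow{\,v_\Phi\,}y\Phi^+.$$
For variables they are identities. For a positive operation, apply that operation to the maps already defined. For $N=[A,B]$, let $u_N$ be the transpose of
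$$u_B\circ ye_N\circ(1\otimes v_A):yN^-\otimes sA\to sB.$$
With $\epsilon:sN\otimes sA\to sB$ the counit, put
$$v_N=\Lambda\big(v_B\circ\epsilon\circ(1\otimes u_A)\big).$$

For $\phi:\Phi\to\Psi$, the composite $v_\Psi\circ s\phi\circ u_\Phi$ equals $yd$ for a unique $d$. Applying $\Pi$ gives $jd=\phi$. This proves surjectivity.

For injectivity, attach to each $Z\in\mathcal N$ a span
$$yZ\xleftarrow{\,\ell_Z\,}rZ\xrightarrow{\,m_Z\,}sjZ.$$
The triple $(r,\ell,m)$ is $(ya,1,1)$ for a variable, $(yN^-,1,u_N)$ for $N^-$, and $(sN,v_N,1)$ for $N^+$. Extend it by positive operations. It is then $(y\Phi^-,1,u_\Phi)$ for $\Phi^-$ and $(s\Phi,v_\Phi,1)$ for $\Phi^+$.

We claim that every $d:Z\to Z'$ admits a map $\tilde d:rZ\to rZ'$ with
$$\ell_{Z'}\circ\tilde d=yd\circ\ell_Z,\qquad m_{Z'}\circ\tilde d=sjd\circ m_Z.\tag{3}$$
This holds for structure maps by naturality. It is preserved by composition and by positive operations.

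For $d=e_N$, take $\tilde d=ye_N\circ(1\otimes v_A)$. The first equation is immediate, and the second is the definition of $u_N$.

Finally, suppose (3) holds for $d:Z\otimes A^-\to B^+$. Eliminating $\tilde d$ gives
$$v_B\circ sjd\circ(m_Z\otimes u_A)=yd\circ(\ell_Z\otimes1).$$
For $\lambda_Nd$ take the map $sj(\lambda_Nd)\circ m_Z$. The second equation of (3) holds by definition. The first holds because
$$v_N\circ sj(\lambda_Nd)\circ m_Z=\Lambda\big(v_B\circ sjd\circ(m_Z\otimes u_A)\big)=\Lambda\big(yd\circ(\ell_Z\otimes1)\big)=y(\lambda_Nd)\circ\ell_Z.$$
This proves the claim.

For $d:\Phi^-\to\Psi^+$, equations (3) give $yd=v_\Psi\circ sjd\circ u_\Phi$. So $jd$ determines $d$. ∎

## 7. Finiteness

There may still be infinitely many words $\Phi^-\to\Psi^+$, since their contexts are unbounded. We show that slides reduce them to finitely many.

A *finite presentation* of a presheaf expresses it as a finite colimit of representables. Consider the following conditions.

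* **F0.** The theory is recursively presented, and the sets $\operatorname{Pos}(t,t')$ are finite and computable.
* **F1.** Given a one-hole context $L$ and $W\in\mathcal P$, one can compute a finite presentation of the presheaf $Z\mapsto\mathcal P(L(Z),W)$.
* **F2.** Given $T_1,\dots,T_m,W\in\mathcal P$ with $m\in\{1,2\}$, one can compute a finite presentation of the presheaf $K\mapsto\mathcal P(K(T_1,\dots,T_m),W)$ on contexts.

**Proposition 7.1.** *Conditions F0–F2 imply the conclusions of Theorem B.*

*Proof.* The *pattern* of a word is obtained by forgetting, at every depth, all contexts and all objects and morphisms of $\mathcal P$. What remains are the labels $e_N,\lambda_N$, with their order, grouping and nesting. Slides preserve patterns.

*Step 1: only finitely many patterns occur.* Define a weight $\omega$ on objects of $\mathcal P$, with values in the free abelian group on the labels. It is additive over leaves and zero on variables. Recursively, put
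$$\omega(N^-)=e_N+\omega(B^-)-\omega(A^+),\qquad\omega(N^+)=-\lambda_N+\omega(B^+)-\omega(A^-).$$
Morphisms of $\mathcal P$ preserve the leaves, and hence the weight. By induction, the sum of all labels in a word $Z\to W$ is $\omega(Z)-\omega(W)$. So $\Phi$ and $\Psi$ determine the multiset of labels. We can therefore list finitely many patterns that include those of all words $\Phi^-\to\Psi^+$.

*Step 2: each pattern has finitely many slide classes.* Let $\mathbf W_\tau(Z,W)$ be the set of words $Z\to W$ with pattern $\tau$, modulo slides. Let $\mathbf C_\gamma(V)$ be the corresponding set of cells with pattern $\gamma$ and source $V$. The definition of the slides gives
$$\mathbf W_\emptyset(Z,W)=\mathcal P(Z,W),\qquad\mathbf C_{e_N}(V)=\mathcal P(V,N^-\otimes A^+),$$
$$\mathbf C_{\lambda_N(\tau,\tau')}(V)=\int^{Z}\mathbf W_\tau(Z\otimes A^-,B^+)\times\mathbf W_{\tau'}(V,Z),\tag{4}$$
$$\mathbf W_{\langle\gamma_1,\dots,\gamma_m\rangle\tau}(Z,W)=\int^{K,V_1,\dots,V_m}\mathcal P(K(T),W)\times\prod_i\mathbf C_{\gamma_i}(V_i)\times\mathbf W_\tau(Z,K(V)).\tag{5}$$
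In (4) the coend relation is S4. For (5), use S1 to write a word as $p\circ K\langle g\rangle\circ w$. The targets $T_i$ are determined by the labels. The coend relations in $K$ and in the $V_i$ are S2 and S3 at the displayed letter. All other slides take place within one factor.

We claim that the presheaves $\mathbf W_\tau(-,W)$ and $\mathbf C_\gamma$ are finitely presented, and argue by induction on the pattern. If $M=\operatorname{colim}_i\operatorname{Hom}(-,U_i)$, the Yoneda lemma gives
$$\int^UM(U)\times G(U)=\operatorname{colim}_iG(U_i)\tag{6}$$
for any functor $G$ to presheaves. So this coend is finitely presented if $M$ and all values of $G$ are.

In (4), the first factor is, by induction, a finite colimit of presheaves $\mathcal P(-\otimes A^-,W_i)$. It is therefore finitely presented by F1, and (6) applies. In (5), apply (6) to each $V_i$ using the induction hypothesis, and then to $K$ using F2. This proves the claim.

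The induction is effective. Each generator is represented by an explicit word or cell. To compute the maps in the diagram (6), we must express a given word in terms of the generators. This can be done by a terminating search, since slide equivalence is recursively enumerable. By F0, evaluating the presentations at $\Phi^-$ computes the finite sets $\mathbf W_\tau(\Phi^-,\Psi^+)$.

*Step 3: moves act on slide classes.* Whether a move applies at a given position depends only on the pattern, and so does the pattern of the result. We check that a slide before the move changes the result only by slides.

This is clear for slides not involving the letter or cell being moved. It is also clear for slides within its subwords, since contexts preserve slides. The remaining cases are these.

* *M1 and M2.* A slide S2 becomes two slides S2. A slide S3 becomes two slides S3, together with one S2 that carries $p_1$ or $p_2$ past the other cell. A slide S4 is unchanged.
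* *M3.* For S2, slide $\theta$ past $K\langle\lambda_N(w,\emptyset)\rangle$ and then past $K(w')$ letter by letter, using S1 and S2. For S3 the two results coincide. A slide S4 becomes S4 followed by S3.
* *M4.* A slide S2 is unchanged. A slide S3 becomes S4 followed by S3. For S4 the two results coincide.

So each move at each position defines a computable function between two of the finite sets of Step 2.

*Step 4: the algorithm.* Form the finite graph whose vertices are the slide classes of words $\Phi^-\to\Psi^+$ and whose edges are given by these functions. By Proposition 6.1, its set of connected components is $\mathcal F(\Phi,\Psi)$. This lists the canonical maps without repetition.

To locate a given canonical map in the list, enumerate consequences of the axioms until it is proved equal to a listed map. The search terminates because the list is complete. This decides equality. ∎

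## 8. Proof of Theorem B

We verify F0–F2. In each case the morphisms of $\mathcal P$, and of contexts, are matchings of leaves together with maps of multispans in the opposite direction.

* In (a) this is Lemma 4.3.
* In (b) it is Corollary 4.2.
* In (c) it is Lemma 4.1, since every term is isomorphic to some $\bigotimes p_i^*x_i$.
* In (d) it holds by definition, with only isomorphisms of multispans allowed.

The multispans lie in an effective category, so F0 holds.

**Cases (a) and (b).** Here every multispan with the relevant sorts comes from a term.

Let $X$ be the sort of the hole of $L$, so that $|L(Z)|=|L|\times_X|Z|$. A morphism $L(Z)\to W$ determines two pieces of data that do not involve $Z$:

* a matching of the leaves of $L$ with some leaves of $W$;
* a map $h:|W|\to|L|$ respecting the output leg and the legs of these leaves.

There are finitely many choices for these data. For each choice, let $Z_h$ be the multispan with apex $|W|$, with the remaining leaves of $W$, and with output leg $|W|\to|L|\to X$. The rest of the morphism is exactly a morphism $Z\to Z_h$. Hence, naturally in $Z$,
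$$\mathcal P(L(Z),W)\cong\coprod_h\mathcal P(Z,Z_h).$$
This proves F1.

Similarly, a morphism $K(T_1,\dots,T_m)\to W$ determines a matching of the leaves of the $T_i$ with some leaves of $W$, and maps $h_i:|W|\to|T_i|$ respecting the legs of these leaves. Let $K_h$ have apex $|W|$, the output leg and remaining leaves of $W$, and hole legs $q_{T_i}h_i$. Then
$$\mathcal P(K(T),W)\cong\coprod_h\operatorname{Hom}(K,K_h).$$
The coproduct is finite, which proves F2.

**Cases (c) and (d).** Here $\mathcal P$ and the categories of contexts are groupoids with finite hom-sets. On such a groupoid, a presheaf with finite values is finitely presented if it is supported on finitely many isomorphism classes. Indeed, its category of elements is then equivalent to a finite category. So it suffices to bound effectively the $Z$ and $K$ with $L(Z)\cong W$ or $K(T)\cong W$. Their leaves are among those of $W$.

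In (c), an object $\bigotimes p_i^*x_i$ with given leaves and sort is determined by the $p_i$. These range over finite sets.

In (d), write $\#S$ for the total number of elements of $S:D\to\mathrm{FinSet}$. Fibre products in $D^{\rm lex}$ are objectwise pushouts of sets, so
$$\#(S\times_XS')\ge\#S+\#S'-\#X.$$
Consequently $\#|Z|\le\#|W|+\#X$ and $\#|K|\le\#|W|+\sum\#X_i$, where $X$ and the $X_i$ are the sorts of the holes. Up to isomorphism, only finitely many multispans satisfy these bounds, and they can be listed.

Proposition 7.1 now proves Theorem B. ∎

## 9. Shifts and signs

Let $\mathbb S$ be the symmetric monoidal groupoid with objects $\mathbb Z$, automorphism groups $\{\pm1\}$, and symmetry $(-1)^{mn}$. A *graded* Grothendieck theory has additional constants $1[n]$, which form strong symmetric monoidal functors $\mathbb S\to\mathcal C_X$, pseudonatural in $X$.

The groupoid $\mathbb S$ is free on one invertible object [Dug]. So the suspended closed categories of [CH] give graded models, with $1[1]=T1$ and $TA\cong1[1]\otimes A$.

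**Proposition 9.1.** *Theorem B(a)–(c) and Theorem A(1) hold for graded theories. In Theorem A(3), allow $P^\sharp$ to be isomorphic to a roof tensored with some $1[n]$. Then any two canonical maps agree up to sign. The sign can be computed in graded $\mathbb Q$-vector spaces, taking all $f^*,f_*,f^!$ to be identities and all variables to be $\mathbb Q$.*

*Proof.* A graded theory is linear. So §§3, 6, 7 and the proof of Theorem A(1) apply unchanged.

We claim that the free graded algebra is equivalent to $\mathcal P\times\mathbb S$, where $\mathcal P$ is the free ungraded algebra on the same generators. This product is a graded algebra, with $f^*$ and $f_*$ acting trivially on $\mathbb S$. It therefore receives a functor from the free graded algebra.

In the other direction, use $(Z,n)\mapsto Z\otimes1[n]$. This functor is symmetric monoidal and commutes with pull-backs. It commutes with push-forwards because the projection formula always holds for dualizable objects [FHM]. Both composites preserve the generators and the structure up to coherent isomorphism. By induction on terms they are isomorphic to identities, which proves the claim.

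The presheaves in F1 and F2 are thus multiplied by representable presheaves on $\mathbb S$, so F0–F2 persist. In the situation of Theorem A(3), the set $\operatorname{Pos}(t,P^\sharp)$ is empty or of the form $\{\pm\theta\}$. In the stated vector space model, the two resulting maps are opposite isomorphisms of one-dimensional spaces, so that model distinguishes them. ∎

## References

* [AHS] T. Altenkirch, M. Hofmann, T. Streicher, *Categorical reconstruction of a reduction free normalization proof*, Lecture Notes in Comput. Sci. 953 (1995).
* [CH] B. Calmès, J. Hornbostel, *Tensor-triangulated categories and dualities*, Theory Appl. Categ. 22 (2009). Section numbers refer to the arXiv version.
* [CSZ] B. Clarke, G. Scherer, N. Zeilberger, *The free bifibration on a functor*, arXiv:2511.07314.
* [Day] B. Day, *On closed categories of functors*, Lecture Notes in Math. 137 (1970).
* [DPP] R. Dawson, R. Paré, D. Pronk, *Undecidability of the free adjoint construction*, Appl. Categ. Structures 11 (2003).
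* [Dug] D. Dugger, *Coherence for invertible objects and multigraded homotopy rings*, Algebr. Geom. Topol. 14 (2014).
* [FHM] H. Fausk, P. Hu, J. P. May, *Isomorphisms between left and right adjoints*, Theory Appl. Categ. 11 (2003), 107–131.
* [Fio] M. Fiore, *Semantic analysis of normalisation by evaluation for typed lambda calculus*, PPDP 2002.
* [Hör] F. Hörmann, *Six functor formalisms and fibered multiderivators*, arXiv:1603.02146.
* [KM] G. M. Kelly, S. Mac Lane, *Coherence in closed categories*, J. Pure Appl. Algebra 1 (1971), 97–140.
* [Lew] G. Lewis, *Coherence for a closed functor*, Lecture Notes in Math. 281 (1972).
* [LSR] D. Licata, M. Shulman, M. Riley, *A fibrational framework for substructural and modal logics*, FSCD 2017, LIPIcs 84, article 25.
* [Lur] J. Lurie, *Higher Algebra*, 2017.
* [MP] C. Malkiewich, K. Ponto, *Coherence for indexed symmetric monoidal categories*, arXiv:1811.12873.
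* [Rei] R. C. Reich, *Obvious natural morphisms of sheaves are unique*, arXiv:1307.4678.
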